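# A sharp area bound for zero sets of degenerate elliptic supersolutions, and the strong maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be the zero set of a nonnegative viscosity supersolution of $\mathcal P_k^-(D^2u)=0$ or $\lambda_k(D^2u)=0$ in the unit ball of $\mathbb R^N$. We prove that $\mathcal H^k(Z)\ge\omega_k(1-|a|^2)^{k/2}$ for every $a\in Z$. Equality holds only for a flat disc, and the deficit controls the distance from a plane. Among upper Ahlfors regular closed sets, the validity of this inequality in all balls characterizes the zero sets for $\mathcal P_k^-$. We deduce a strong maximum principle with an optimal measure threshold. The results extend the Brendle–Hung area bound to all closed sets that are minimal in the viscosity sense, a class in which the monotonicity formula fails.

## 1. Introduction

Let $1\le k<N$ and let $\Omega\subset\mathbb R^N$ be open. For a symmetric matrix $X$ with eigenvalues $\lambda_1\le\dots\le\lambda_N$, put
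$$\mathcal P_k^-(X)=\lambda_1+\dots+\lambda_k=\min_{\dim S=k}\operatorname{tr}_SX,$$
where $\operatorname{tr}_S$ is the trace of the quadratic form restricted to the subspace $S$. Balls are open, and $\omega_k$ is the volume of the unit ball of $\mathbb R^k$.

Let $h\ge0$. Following White [W], a relatively closed set $Z\subset\Omega$ is a **$(k,h)$-set** if
$$\mathcal P_k^-(D^2\phi(z))\le h|D\phi(z)|\tag{1}$$
whenever $\phi$ is $C^2$ near $z\in Z$ and $\phi|_Z$ has a local maximum at $z$. This is a local property.

### Previous results

Birindelli, Galise and Ishii [BGI] characterized the positivity sets of nonnegative supersolutions. For $\mathcal P_k^-$, their theorem says that the zero sets are exactly the $(k,0)$-sets. They interpreted this condition through curvatures when the positivity set is smooth. For $\lambda_k$ they also found an equivalent condition involving cylinders.

For $F(D^2u)=f\le0$, they proved that nonnegative supersolutions are positive under conditions on $\Gamma=\{f=0\}$. Their explicit conditions are that $\Gamma$ is discrete, stays away from $\partial\Omega$, or misses the lateral boundaries of suitable cylinders. They showed that it is not enough for $\Gamma$ to be Lebesgue null.

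The strongest results I know on the size of such sets come from geometric measure theory.

* White [W] proved that supports of $k$-varifolds with $\|\delta V\|\le h\|V\|$, and area blow-up sets, are $(k,h)$-sets. He also proved that a nonempty $(k,h)$-set cannot be a proper subset of a connected, properly embedded $C^1$ $k$-manifold.
* Santilli [S1] proved a Lusin property for the normal bundle of a $(k,h)$-set of $\sigma$-finite $\mathcal H^k$ measure. It implies that such a set, if nonempty, has a rectifiable part of positive measure. He also proved the sharp global bound $\mathcal H^k(Z)\ge(k/h)^k\mathcal H^k(\mathbb S^k)$ for nonempty *compact* $(k,h)$-sets in $\mathbb R^N$ with $h>0$.
* Santilli [S2] proved $C^2$-rectifiability of the support of a varifold with bounded mean curvature and a uniform lower density bound.
* Brendle and Hung [BH] proved that a minimal $k$-submanifold of the unit ball passing through $a$ has area at least $\omega_k(1-|a|^2)^{k/2}$. For mean curvature at most $h$, the monotonicity formula [Si, §17] gives area at least $e^{-hR}\omega_kR^k$ in a ball of radius $R$ centred on the submanifold.

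The last two bounds use the first variation formula. For varifolds, that method estimates the mass rather than the measure of the support. A $(k,0)$-set need not be the support of a stationary varifold, and its area ratios need not be monotone (Section 7). Dimler [D] notes the lack of a monotonicity formula even for Lipschitz viscosity minimal graphs.

### New results

Let $\mathcal M_1$ be the class of countable unions of Lipschitz images of $\mathbb R^k$. Let $\mathcal M_2$ be the class of countable unions of $k$-dimensional $C^2$ submanifolds. A set is *rectifiable*, respectively *$C^2$-rectifiable*, if $\mathcal H^k$-almost all of it lies in a member of $\mathcal M_1$, respectively $\mathcal M_2$. Put
$$\mathcal R^k(E)=\sup_{\Sigma\in\mathcal M_1}\mathcal H^k(E\cap\Sigma)\le\mathcal H^k(E).$$
The supremum is attained. It vanishes exactly when $E$ is purely $k$-unrectifiable.

**Theorem A.** *Let $Z$ be a $(k,h)$-set in $B=B_R(o)$, and let $a\in Z$.*

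1. *We have*
$$\mathcal R^k(Z)=\mathcal H^k(Z)\ge e^{-hR}\omega_k\big(R^2-|a-o|^2\big)^{k/2}.\tag{2}$$
2. *If $\mathcal H^k(Z)<\infty$, then $Z$ is $C^2$-rectifiable and*
$$\mathcal H^k(Z)-e^{-hR}\omega_k\big(R^2-|a-o|^2\big)^{k/2}\ge\frac{\gamma_k}{R^2}\inf_P\int_Z\operatorname{dist}(x,P)^2\,d\mathcal H^k(x).\tag{3}$$
*Here $P$ ranges over affine $k$-planes, and $\gamma_k=3^{-k/2-3}/(10(k+4)^2)$.*
3. *If $h=0$, equality holds in (2) if and only if $Z=P\cap B$ for a $k$-plane $P$ through $a$ orthogonal to $a-o$.*

No rectifiability, finiteness or density hypothesis is made in (2), and the constants do not depend on $N$. In particular, a $(k,h)$-set has lower $k$-density at least $1$ at every one of its points. By [W], the theorem applies to area blow-up sets and to supports of varifolds with no lower density bound. I do not claim that $\gamma_k$, or the factor $e^{-hR}$ for $h>0$, is optimal.

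For the application to equations, consider operators $F$ such that, for some $h,\kappa\ge0$ and all $x,p,X$ and $r\ge0$,
$$F(x,0,0,0)\ge0,\qquad F(x,r,p,X)\le0\ \Longrightarrow\ \mathcal P_k^-(X)\le h|p|+\kappa r.\tag{4}$$
Both $\mathcal P_k^-$ and $\lambda_k$ satisfy (4) with $h=\kappa=0$, because $\mathcal P_k^-\le k\lambda_k$. Adding linear first- and zeroth-order terms with bounded coefficients only changes $h$ and $\kappa$.

**Theorem B (strong maximum principle).** *Assume (4). Let $u\ge0$ be a lower semicontinuous viscosity supersolution of $F(x,u,Du,D^2u)=f$ in $\Omega$, where $f\le0$. Put $\Gamma=\{f=0\}$. If $a\in B_R(o)\subset\Omega$ and*
$$\mathcal R^k(\Gamma\cap B_R(o))<e^{-hR}\omega_k\big(R^2-|a-o|^2\big)^{k/2},\tag{5}$$
*then $u(a)>0$. In particular:*

* *$u>0$ at every point where $\Gamma$ has lower $k$-density less than $1$;*
* *$u>0$ in $\Omega$ if $\Gamma$ is purely $k$-unrectifiable, whatever its Hausdorff dimension.*

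*For $F=\mathcal P_k^-$ and $F=\lambda_k$, the threshold in (5), with $h=0$, is optimal for every ball and every $a$ in it.*

The area inequality also replaces the test-function characterization of [BGI] by a purely metric one.

**Theorem C (characterization).** *Let $Z\subset\Omega$ be relatively closed. Suppose that for each compact $K\subset Z$ there is $C$ with $\mathcal H^k(K\cap B_r(x))\le Cr^k$ for all $x$ and $r$. Then the following are equivalent.*

* *(a) $Z$ is the zero set of a nonnegative supersolution of $\mathcal P_k^-(D^2u)=0$ in $\Omega$.*
* *(b) For every ball $B_R(o)\subset\Omega$ and every $a\in Z\cap B_R(o)$,*
$$\mathcal H^k(Z\cap B_R(o))\ge\omega_k(R^2-|a-o|^2)^{k/2}.$$

Some size restriction is needed here: a closed solid ball in $\mathbb R^N$ satisfies (b) but not (a).

**Method.** An Alexandrov–Bakelman–Pucci argument, in the spirit of [S1, S2], gives a non-sharp density bound and then rectifiability. The main step is to compare the Riesz potential $\int_Z|Y-x|^{-k}d\mathcal H^k(x)$ with an explicit function of $\min_{x\in Z}|Y-x|^2/(1-|x|^2)$. The sharp bound is read off at infinity. The use of Riesz kernels as barriers for partial traces of the Hessian is familiar from Harvey and Lawson [HL].

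We use without comment the area formula and the standard theorems on densities and approximate tangent planes [F, Si].

## 2. Two preliminary lemmas

The first lemma is the argument of [BGI, Theorem 1], with a zeroth-order term added.

**Lemma 1.** *For $u$ as in Theorem B, the set $Z=\{u=0\}$ is a $(k,h)$-set contained in $\Gamma$.*

*Proof.* The set is relatively closed by lower semicontinuity. Testing with the zero function at $z\in Z$ gives $0\le F(z,0,0,0)\le f(z)$, so $z\in\Gamma$.

Let $\phi|_Z$ have a local maximum $\phi(z)=0$. After subtracting $|x-z|^4$, we may assume that the maximum is strict on $Z\cap\overline B_r(z)$. Let $x_j$ minimize $ju-\phi$ on $\overline B_r(z)$. Then $0\le ju(x_j)\le\phi(x_j)$.

Every limit point of $(x_j)$ therefore lies in $Z\cap\{\phi\ge0\}$. Hence $x_j\to z$ and $ju(x_j)\to0$. Testing with $\phi/j$ and using (4) gives
$$\mathcal P_k^-(D^2\phi(x_j))\le h|D\phi(x_j)|+\kappa ju(x_j).$$
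Let $j\to\infty$. ∎

The second lemma is a standard reformulation; compare [D, Section 2].

**Lemma 2.** *Let $Z$ be a $(k,h)$-set and let $\chi$ be $C^2$. If $\chi|_Z$ has a local minimum at $z$, there is a $k$-dimensional subspace $S\perp D\chi(z)$ with*
$$\operatorname{tr}_SD^2\chi(z)\ge-h|D\chi(z)|.$$

*Proof.* Assume $\chi(z)=0$ and apply (1) to $e^{-j\chi}/j$. We obtain $k$-dimensional subspaces $S_j$, with orthogonal projections $\pi_j$, such that
$$\operatorname{tr}_{S_j}D^2\chi(z)-j|\pi_jD\chi(z)|^2\ge-h|D\chi(z)|.$$
Any subsequential limit of $(S_j)$ has both properties. ∎

## 3. Rectifiability

For a nonempty compact set $K\subset\mathbb R^N$, consider the convex function
$$w(p)=\max_{x\in K}\big(p\cdot x-\tfrac12|x|^2\big)=\tfrac12|p|^2-\tfrac12\operatorname{dist}(p,K)^2.$$
Where $w$ is differentiable, $\xi(p)=Dw(p)$ is the unique point of $K$ nearest to $p$.

By Alexandrov's theorem [V, Theorem 14.25], there is a Borel set $\mathcal D$ of full Lebesgue measure with the following properties. At each $p\in\mathcal D$, the function $w$ has a second-order Taylor expansion with Hessian $M(p)\ge0$, and $\xi|_{\mathcal D}$ is differentiable at $p$ with derivative $M(p)$. In particular, $\mathcal D$ is a countable union of Borel sets on which $\xi$ is Lipschitz.

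Let $m_1\ge\dots\ge m_N$ be the eigenvalues of $M$, and put $J=m_1\cdots m_k$. We write $|E|$ for Lebesgue measure.

**Lemma 3.** *If $E\subset\mathcal D\cap B_{r/2}(z)$ is Borel and $J\ge\eta>0$ on $E$, then*
$$\mathcal R^k(\xi(E))\ge\binom Nk^{-2}\eta\,r^{k-N}|E|.$$

*Proof.* Put $L=\binom Nk$. The sum of the principal $k\times k$ minors $\det M_I$ is the $k$-th elementary symmetric function of the eigenvalues, so it is at least $J$. Hence, for some $I$, the set
$$E_I=\{p\in E:\det M_I(p)\ge\eta/L\}$$
has measure at least $|E|/L$. By Fubini's theorem there is a translate $P$ of the coordinate plane $\mathbb R^I$ such that $E'=E_I\cap P$ satisfies $\mathcal H^k(E')\ge r^{k-N}|E|/L$. The set $\xi(E')$ lies in a member of $\mathcal M_1$.

Let $\pi_I$ be the projection onto $\mathbb R^I$. The map $\pi_I\xi$ is the gradient of $w|_P$, and it is injective on $E'$. Indeed, if it agreed at two points, the convex function $w$ would be affine on the segment joining them. This would contradict $M_I>0$ at the endpoints.

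The area formula now gives
$$\mathcal H^k(\xi(E'))\ge\mathcal H^k(\pi_I\xi(E'))=\int_{E'}\det M_I\,d\mathcal H^k\ge\eta L^{-2}r^{k-N}|E|.\qquad∎$$

**Lemma 4.** *Let $Z$ be a $(k,h)$-set in $\Omega$. Suppose $z\in Z$, $\overline B_r(z)\subset\Omega$ and $hr\le1$. Take $K=Z\cap\overline B_r(z)$. Then $\xi(p)\in B_r(z)$ and $J(p)\ge2^{-k}$ for all $p\in\mathcal D\cap B_{r/2}(z)$. Consequently*
$$\mathcal R^k(Z\cap B_r(z))\ge c_0r^k,\qquad c_0=c_0(N,k)>0.\tag{6}$$

*Proof.* Put $x_0=\xi(p)$. Since $|p-x_0|\le|p-z|<r/2$, we have $x_0\in B_r(z)$.

Let $M_\varepsilon=M(p)+\varepsilon I$ with $\varepsilon>0$. For $x\in K$ and small $q$,
$$(p+q)\cdot x-\tfrac12|x|^2\le w(p+q)\le w(p)+x_0\cdot q+\tfrac12M_\varepsilon q\cdot q.$$
Taking $q=M_\varepsilon^{-1}(x-x_0)$ shows that
$$\phi(x)=p\cdot x-\tfrac12|x|^2+\tfrac12M_\varepsilon^{-1}(x-x_0)\cdot(x-x_0)$$
has a local maximum on $Z$ at $x_0$. By (1),
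$$\sum_{i=1}^k\frac1{m_i+\varepsilon}\le k+h|p-x_0|\le2k.$$
Apply the arithmetic–geometric mean inequality and let $\varepsilon\to0$ to get $J(p)\ge2^{-k}$. Lemma 3 gives (6). ∎

We need the following theorem of Menne and Santilli [MS]. For closed $K$ and $x\in K$, the set
$$N_x=\{p:|p-x|=\operatorname{dist}(p,K)\}$$
is convex, and $K^*=\{x\in K:\dim N_x\ge N-k\}$ is Borel and $C^2$-rectifiable. This is used only for the $C^2$ assertion.

**Proposition 5.** *A $(k,h)$-set $Z$ with $\mathcal R^k(Z)<\infty$ is $C^2$-rectifiable. Hence every $(k,h)$-set satisfies $\mathcal R^k(Z)=\mathcal H^k(Z)$.*

*Proof.* Choose $\Sigma\in\mathcal M_1$ maximizing $\mathcal H^k(Z\cap\Sigma)$. The maximum is finite, so $\mathcal H^k(Z\cap\Sigma'\setminus\Sigma)=0$ for every $\Sigma'\in\mathcal M_1$. By (6), the set $Z\cap\Sigma$ then has positive lower $k$-density at every point of $Z$.

A Borel set of finite $\mathcal H^k$ measure has density zero at $\mathcal H^k$-almost every point outside it. Hence $\mathcal H^k(Z\setminus\Sigma)=0$, so $Z$ is rectifiable and has finite measure.

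Now take $z,r,K$ as in Lemma 4. Let $E\subset\mathcal D\cap B_{r/2}(z)$ be a Borel set on which $\xi$ is Lipschitz and takes values outside $K^*$. The coarea formula for maps into a rectifiable set [F, 3.2.22] gives
$$2^{-k}|E|\le\int_EJ\,dp=\int_{K\setminus K^*}\mathcal H^{N-k}(E\cap\xi^{-1}(x))\,d\mathcal H^k(x)=0,$$
because $\xi^{-1}(x)\subset N_x$. Thus $\xi(p)\in K^*$ for almost every $p\in B_{r/2}(z)$.

By Lemma 3 and [MS], some $\Sigma'\in\mathcal M_2$ satisfies $\mathcal H^k(Z\cap\Sigma'\cap B_r(z))\ge c_0r^k$. We can therefore repeat the first two paragraphs with $\mathcal M_2$ in place of $\mathcal M_1$. ∎

## 4. Proof of Theorem A

By Proposition 5, we may assume that $Z$ is rectifiable and has finite measure. By translation and scaling, which replaces $h$ by $hR$, we may assume $B=B_1(0)$. Put
$$\mu=\mathcal H^k|_Z,\qquad\beta=\inf_P\int\operatorname{dist}(x,P)^2\,d\mu(x).$$
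Fix $\rho$ with $|a|<\rho<1$, and set
$$K=Z\cap\overline B_\rho(0),\qquad A(x)=\rho^2-|x|^2.$$
We work in $\mathbb R^{N+2}=\mathbb R^N\times\mathbb R^2$ and identify $\mathbb R^N$ with $\mathbb R^N\times\{0\}$.

### 4.1. A subsolution built from the set

For $Y\in\mathbb R^{N+2}\setminus K$, define $T(Y)$ by
$$\frac1{T(Y)}=\max_{x\in K}\frac{A(x)}{|Y-x|^2}.$$
This function is continuous, and
$$\operatorname{dist}(Y,K)^2\le T(Y)\le|Y-a|^2/A(a).\tag{7}$$
Set $\Psi=\psi\circ T$, where
$$\psi(t)=\frac{k\omega_k}2\int_t^\infty\frac{\exp\big(-h\sqrt{\sigma/(1+\sigma)}\big)}{\sigma(1+\sigma)^{k/2}}\,d\sigma.$$
The choice is modelled on the Newtonian potential of a flat $k$-disc in $\mathbb R^{k+2}$, whose level sets are confocal ellipsoids.

The function $\psi$ is a decreasing diffeomorphism of $(0,\infty)$. It satisfies
$$\psi(t)\le\frac{k\omega_k}2\log\frac1t+\omega_k\quad(t\le1),\qquad\lim_{t\to\infty}t^{k/2}\psi(t)=e^{-h}\omega_k.\tag{8}$$
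Logarithmic differentiation of $-\psi'$ gives
$$4t\psi''+\Theta(t)\psi'=0,\qquad\Theta(t)=4+\frac{2kt}{1+t}+\frac{2h\sqrt t}{(1+t)^{3/2}}.\tag{9}$$

**Lemma 6.** *Suppose that $G$ is $C^2$ near $Y_0\notin K$ and that $\Psi-G$ has a local maximum at $Y_0$. Then there are $x_0\in K$ and a $k$-dimensional subspace $S\subset\mathbb R^N$ such that*
$$\operatorname{tr}_\Pi D^2G(Y_0)\ge0$$
*for every $(k+2)$-dimensional subspace $\Pi\subset\mathbb R^{N+2}$ containing $S$ and $Y_0-x_0$.*

*Proof.* Add a constant so that $G(Y_0)=\Psi(Y_0)$. Near $Y_0$, the function $\tau=\psi^{-1}\circ G$ is $C^2$ and satisfies $\tau\le T$, with equality at $Y_0$. Choose $x_0$ attaining the maximum that defines $T(Y_0)$, and write
$$t=T(Y_0),\qquad v=Y_0-x_0,\qquad A_0=A(x_0)>0.$$
Thus $|v|^2=tA_0$ and $|x_0|<\rho$. The function
$$Q(x,Y)=|Y-x|^2-\tau(Y)A(x)$$
is nonnegative for $x\in Z$ near $x_0$ and $Y$ near $Y_0$, and it vanishes at $(x_0,Y_0)$. Minimality in $Y$ gives
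$$D\tau(Y_0)=2v/A_0,\qquad H:=2I-A_0D^2\tau(Y_0)\ge0.\tag{10}$$
By (10), the second derivative of $Q$ at $(x_0,Y_0)$ in a direction $(q,\zeta)\in\mathbb R^N\times\mathbb R^{N+2}$ is
$$H\zeta\cdot\zeta+2(1+t)|q|^2-4\,\zeta\cdot\Big(q-\frac{2\,x_0\cdot q}{A_0}\,v\Big).\tag{11}$$

Let $Oq=q-2(v\cdot q)v/|v|^2$ be the reflection in the hyperplane orthogonal to $v$. For $x\in\mathbb R^N$ near $x_0$, put
$$\chi(x)=Q\big(x,\;Y_0+(1+t)O(x-x_0)\big).$$
Then $\chi|_Z$ has a local minimum at $x_0$. Since $D_YQ(x_0,Y_0)=0$, the gradient $D\chi(x_0)$ is the $\mathbb R^N$-component of $2(tx_0-v)$. The Cauchy–Schwarz inequality and $|x_0|^2+A_0\le1$ give
$$|D\chi(x_0)|\le2\big(t|x_0|+\sqrt{tA_0}\big)\le2\sqrt{t(1+t)}.$$

Let $S$ be given by Lemma 2. For $q\in S$ we have $t\,x_0\cdot q=v\cdot q$. Together with $|v|^2=tA_0$, this gives the key identity
$$q-\frac{2\,x_0\cdot q}{A_0}\,v=Oq.$$
Insert $\zeta=(1+t)Oq$ in (11). For $q\in S$ we obtain
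$$D^2\chi(x_0)q\cdot q=(1+t)^2\,HOq\cdot Oq-2(1+t)|q|^2.$$
Taking the trace over $S$ and using Lemma 2, we find
$$\operatorname{tr}_{OS}H\ge\frac{2k}{1+t}-\frac{2h\sqrt t}{(1+t)^{3/2}}.$$

If $\Pi$ contains $S$ and $v$, it contains $OS$. Since $H\ge0$,
$$A_0\operatorname{tr}_\Pi D^2\tau(Y_0)=2(k+2)-\operatorname{tr}_\Pi H\le2(k+2)-\operatorname{tr}_{OS}H\le\Theta(t).$$
Also $D\tau(Y_0)\in\Pi$ and $|D\tau(Y_0)|^2=4t/A_0$. Since $G=\psi\circ\tau$ and $\psi'<0$, equation (9) gives
$$A_0\operatorname{tr}_\Pi D^2G(Y_0)\ge\Theta(t)\psi'(t)+4t\psi''(t)=0.\qquad∎$$

### 4.2. Making the density bound uniform

The measure $\mu$ has density $1$ almost everywhere. Adding a little mass turns this into a uniform lower bound at every point of $K$.

**Lemma 7.** *For each $\theta\in(0,1)$ there are $r_0>0$ and a measure $\nu\ge\mu$, concentrated on $Z$, such that*
$$\nu(Z)\le(1-\theta)^{-k-2}\mu(Z)+\theta$$
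*and*
$$\nu(B_r(z))\ge(1+\theta)\omega_kr^k\qquad(z\in K,\ 0<r\le r_0).$$

*Proof.* Put $\Lambda=2\omega_k/(c_0\theta^k)$. Since $Z$ is rectifiable, there are $r_0>0$ and a Borel set $Z'\subset Z$ with $\mu(Z\setminus Z')\le\theta/\Lambda$ and
$$\mu(B_r(x))\ge(1-\theta)\omega_kr^k\qquad(x\in Z',\ r\le r_0).$$
Decrease $r_0$ so that $r_0<1-\rho$ and $hr_0\le1$. Define
$$\nu=(1-\theta)^{-k-2}\mu+\Lambda\,\mu|_{Z\setminus Z'}.$$
The mass bound is clear.

Let $z\in K$ and $r\le r_0$. If $B_{\theta r}(z)$ contains a point $x\in Z'$, then $B_{(1-\theta)r}(x)\subset B_r(z)$, so $\nu(B_r(z))\ge\omega_kr^k/(1-\theta)$. Otherwise (6) gives $\nu(B_r(z))\ge\Lambda c_0(\theta r)^k=2\omega_kr^k$. Both bounds are at least $(1+\theta)\omega_kr^k$. ∎

### 4.3. A strict supersolution

Fix $\theta$, and take $\nu$ from Lemma 7. Write $Y=(y,s)\in\mathbb R^N\times\mathbb R^2$ and put
$$W=1+|Y|^2,\qquad g=W^{-(k+4)/2},\qquad b=W^{-k/2}+2k(k+2)|s|^2g.$$
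The function $b$ is bounded, and $|Y|^kb(Y)\to1$ as $|Y|\to\infty$. For $0<\varepsilon<1$, define the smooth functions
$$U_\varepsilon(Y)=\int\big(\varepsilon^2+|Y-x|^2\big)^{-k/2}d\nu(x),\qquad G_\varepsilon=U_\varepsilon-\gamma_k\beta\,b.$$
The term containing $b$ is needed only for the deficit estimate (3).

**Lemma 8.** *Let $Y\notin K$, let $x_0\in K$, and let $S\subset\mathbb R^N$ be a $k$-dimensional subspace. There is a $(k+2)$-dimensional subspace $\Pi$ containing $S$ and $v=Y-x_0$ such that $\operatorname{tr}_\Pi D^2G_\varepsilon(Y)<0$.*

*Proof.* Choose a unit vector $e\in\{0\}\times\mathbb R^2$ orthogonal to $v$. Let $\Pi$ be a $(k+2)$-dimensional subspace containing $S$, $v$ and $e$. Write $X^\perp$ for the component of a vector $X$ orthogonal to $\Pi$. Direct differentiation gives, for $\delta>0$,
$$\operatorname{tr}_\Pi D^2\big(\delta^2+|X|^2\big)^{-k/2}=-k(k+2)\frac{\delta^2+|X^\perp|^2}{(\delta^2+|X|^2)^{(k+4)/2}}.\tag{12}$$

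*The potential.* We claim that, for $x\in\mathbb R^N$,
$$|(Y-x)^\perp|^2\ge\frac{|s|^2}{|v|^2}\operatorname{dist}(x,x_0+S)^2.\tag{13}$$
We may assume $s\ne0$. Let $q\in\mathbb R^N$ and $v'=(y',s)$ be the components orthogonal to $S$ of $x_0-x$ and $v$. Then $\Pi=S\oplus\mathbb Rv'\oplus\mathbb Re$ is an orthogonal decomposition. Hence
$$|(Y-x)^\perp|^2=|q|^2-\frac{(q\cdot y')^2}{|v'|^2}\ge\frac{|q|^2|s|^2}{|v'|^2}\ge\frac{|q|^2|s|^2}{|v|^2},$$
which is (13).

For $|x|\le1$ we have $\varepsilon^2+|Y-x|^2\le3W$. In particular $|v|^2\le3W$. Since $\nu\ge\mu$ and $\nu\ne0$, formulas (12) and (13) give
$$\operatorname{tr}_\Pi D^2U_\varepsilon(Y)<-k(k+2)\,3^{-k/2-3}\,\beta\,\frac{|s|^2g}W.\tag{14}$$
The inequality is strict because of the term $\varepsilon^2$ in the numerator of (12).

*The correction.* Since $v\in\Pi$, we have $|Y^\perp|=|x_0^\perp|\le1$. So (12) gives
$$\operatorname{tr}_\Pi D^2W^{-k/2}\ge-2k(k+2)g.$$
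Put $\ell=k+4$. Then $|Dg|^2\le\ell^2g^2/W$ and $D^2g\ge-(\ell g/W)I$. For a unit vector $\zeta$ with $\mathbb R^2$-component $\zeta''$,
$$\begin{aligned}D^2(|s|^2g)\zeta\cdot\zeta&=2g|\zeta''|^2+4(s\cdot\zeta'')(Dg\cdot\zeta)+|s|^2D^2g\,\zeta\cdot\zeta\\&\ge g|\zeta''|^2-\frac{4|s|^2(Dg\cdot\zeta)^2}g-\frac{\ell|s|^2g}W.\end{aligned}$$
Sum over an orthonormal basis of $\Pi$ containing $e$. This gives
$$\operatorname{tr}_\Pi D^2(|s|^2g)\ge g-5\ell^2|s|^2g/W.$$
Consequently
$$\operatorname{tr}_\Pi D^2b(Y)\ge-10k(k+2)\ell^2\,\frac{|s|^2g}W.\tag{15}$$
Since $10\ell^2\gamma_k=3^{-k/2-3}$, the lemma follows from (14) and (15). ∎

### 4.4. Comparison

Suppose $\operatorname{dist}(Y,K)=\varepsilon$, and let $z\in K$ be a nearest point. Then $(\varepsilon^2+|Y-x|^2)^{1/2}\le2\varepsilon+|x-z|$. By Lemma 7,
$$\begin{aligned}U_\varepsilon(Y)&\ge k\int_0^\infty\frac{\nu(B_r(z))}{(2\varepsilon+r)^{k+1}}\,dr\\&\ge(1+\theta)k\omega_k\int_0^{r_0}\frac{r^k\,dr}{(2\varepsilon+r)^{k+1}}\\&\ge(1+\theta)k\omega_k\log\frac1\varepsilon-C,\end{aligned}$$
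where $C$ is independent of $Y$ and $\varepsilon$. On the other hand, (7) and (8) give
$$\Psi(Y)\le k\omega_k\log\frac1\varepsilon+\omega_k.$$
Since $b$ is bounded, we can fix $\varepsilon$ so small that $\Psi<G_\varepsilon$ on $\{\operatorname{dist}(\cdot,K)=\varepsilon\}$.

Both functions tend to zero at infinity. If $\Psi-G_\varepsilon$ were positive somewhere in $\{\operatorname{dist}(\cdot,K)\ge\varepsilon\}$, it would have a local maximum in $\{\operatorname{dist}(\cdot,K)>\varepsilon\}$. Lemmas 6 and 8 exclude this. Therefore, by (7),
$$\psi\big(|Y-a|^2/A(a)\big)\le\Psi(Y)\le G_\varepsilon(Y)\qquad\text{whenever }\operatorname{dist}(Y,K)\ge\varepsilon.$$

Multiply by $|Y|^k$ and let $|Y|\to\infty$. By (8) and Lemma 7,
$$e^{-h}\omega_k(\rho^2-|a|^2)^{k/2}\le\nu(Z)-\gamma_k\beta\le(1-\theta)^{-k-2}\mu(Z)+\theta-\gamma_k\beta.$$
Letting $\theta\to0$ and $\rho\to1$ proves (3), and hence (2).

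### 4.5. Equality

Let $h=0$ and suppose that equality holds in (2). Then $\beta=0$. Since $\mu\ne0$, a minimizing sequence of planes stays within bounded distance of the origin. A subsequence converges to a plane $P$ on which $\mu$ is concentrated. By (6), every point of $Z$ is in the support of $\mu$, so $Z\subset P$.

If $z\in Z$ and $B_r(z)\subset B$, then (2), applied in $B_r(z)$, gives
$$\mathcal H^k(Z\cap B_r(z))\ge\omega_kr^k=\mathcal H^k(P\cap B_r(z)).$$
As $Z$ is relatively closed, it contains $P\cap B_r(z)$. Thus $Z$ is open and closed in $P\cap B$, and $Z=P\cap B$.

Equality of areas now forces $\operatorname{dist}(0,P)=|a|$, which means that $a\perp P$. The converse is immediate. ∎

## 5. Proof of Theorem B

Suppose $u(a)=0$. By Lemma 1, the set $Z=\{u=0\}\cap B_R(o)$ is a $(k,h)$-set in $B_R(o)$ with $a\in Z\subset\Gamma$. Then (2) contradicts (5). The two special cases follow by taking $o=a$ and a suitable small $R$.

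For optimality, let $\Omega=B_R(o)$, and let $P$ be a $k$-plane through $a$ orthogonal to $a-o$. Choose coordinates $(x',x'')\in\mathbb R^k\times\mathbb R^{N-k}$ with $P=\{x''=0\}$. For large $C$, the function
$$u=|x''|^2(C-|x'|^2)$$
is nonnegative in $\Omega$. Its Hessian restricted to $\mathbb R^k\times\{0\}$ is $-2|x''|^2I$. Hence both $\lambda_k(D^2u)$ and $\mathcal P_k^-(D^2u)$ are at most $f:=-2|x''|^2$.

Here $\Gamma=P\cap\Omega$, the two sides of (5) are equal, and $u(a)=0$. ∎

## 6. Proof of Theorem C

Lemma 1 and Theorem A show that (a) implies (b).

Assume (b). By [BGI, Theorem 2], the indicator function of the complement of a $(k,0)$-set is a supersolution of $\mathcal P_k^-(D^2u)=0$. So it suffices to show that $Z$ is a $(k,0)$-set near each of its points.

Fix $z\in Z$ and $\overline B_r(z)\subset\Omega$. Put $K=Z\cap\overline B_r(z)$ and $\mu=\mathcal H^k|_K$, and use the notation of Section 3. We claim that
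$$J\ge1\quad\text{almost everywhere in }B_{r/2}(z).\tag{16}$$

Let $p\in\mathcal D\cap B_{r/2}(z)$, $x_0=\xi(p)$ and $M=M(p)$. For small $\delta>0$, the ball $B^\delta$ with centre $p$ and radius $(|p-x_0|^2+\delta^2)^{1/2}$ lies in $B_r(z)$. By (b),
$$\mu(B^\delta)\ge\omega_k\delta^k.\tag{17}$$

If $x\in K\cap B^\delta$, then $p\cdot x-\frac12|x|^2\ge w(p)-\frac12\delta^2$. Hence $w(p+\delta q)\ge w(p)-\frac12\delta^2+\delta q\cdot x$. For each fixed $q$, the Taylor expansion of $w$ gives, uniformly in such $x$,
$$q\cdot\frac{x-x_0}\delta\le\frac12+\frac12Mq\cdot q+o(1).$$
So the sets $(K\cap B^\delta-x_0)/\delta$ stay bounded as $\delta\to0$. Each of their limit points $y$ satisfies $2q\cdot y\le1+Mq\cdot q$ for all $q$. Rescaling $q$ gives $q\cdot y\le|M^{1/2}q|$. Thus $y$ lies in the possibly degenerate ellipsoid $\mathcal E=M^{1/2}\overline B_1(0)$.

By the upper area bound, the measures $\mu_\delta=\delta^{-k}\mu(x_0+\delta\,\cdot)$ have a subsequential weak limit $\mu_0$, and $\mu_0(B_\sigma(y))\le C\sigma^k$ for all $y$ and $\sigma$. Applying (17) to compact neighbourhoods of $\mathcal E$ gives
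$$\mu_0(\mathcal E)\ge\omega_k.$$
The measure $\mu_0$ vanishes on subspaces of dimension less than $k$. Hence $J(p)>0$ for every $p\in\mathcal D\cap B_{r/2}(z)$.

Let $K_0$ be the Borel set of points of $K$ at which the rescalings of $\mu$ do not converge to $\mathcal H^k|_S$ for any $k$-dimensional subspace $S$. For each $\Sigma\in\mathcal M_1$, at almost every point of $K\cap\Sigma$ the set $K\cap\Sigma$ has an approximate tangent plane and $K\setminus\Sigma$ has density zero. Therefore $\mathcal R^k(K_0)=0$.

Since $J>0$, Lemma 3 shows that $\xi(p)\notin K_0$ for almost every $p\in B_{r/2}(z)$. For such $p$ we have $\mu_0=\mathcal H^k|_S$ for some $S$, and
$$\omega_k\le\mathcal H^k(S\cap\mathcal E)\le\omega_k\sqrt{m_1\cdots m_k}.$$
This proves (16).

Now consider the squared distance function, as in the approach of Ambrosio and Soner [AS] to higher codimension:
$$u=\tfrac12\operatorname{dist}(\cdot,K)^2=\tfrac12|\cdot|^2-w.$$
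It is semiconcave. By (16), almost everywhere in $B_{r/2}(z)$,
$$\mathcal P_k^-(D^2u)=k-(m_1+\dots+m_k)\le k-kJ^{1/k}\le0.$$
Suppose $u-\phi$ has a strict local minimum at $p_0\in B_{r/2}(z)$. Jensen's lemma [CIL, Lemma A.3] gives points $p_j\to p_0$ at which the last inequality holds and $D^2u(p_j)\ge D^2\phi(p_j)$. Hence $\mathcal P_k^-(D^2\phi(p_0))\le0$.

So $u$ is a viscosity supersolution in $B_{r/2}(z)$. By Lemma 1, its zero set $Z\cap B_{r/2}(z)$ is a $(k,0)$-set. ∎

## 7. Two examples

A relatively closed set is a $(k,0)$-set if each of its points is an interior point of a smooth minimal $k$-submanifold contained in the set. This applies to both examples below.

**Monotonicity fails.** In $\mathbb R^2$, let
$$Z=\{|x_1|=1\}\cup\big([-1,1]\times\{0\}\big).$$
This is a $(1,0)$-set. For $r>1$,
$$\frac{\mathcal H^1(Z\cap B_r(0))}{2r}=\frac1r+2\sqrt{1-r^{-2}}.$$
The ratio equals $\sqrt5$ at $r=\sqrt5$ and tends to $2$ at infinity. Moreover, $Z$ is not the support of a stationary varifold, because balancing at a junction forces the crossbar to have multiplicity zero.

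**Small deficit does not imply smoothness.** Fix $j\ge2$. Solve the minimal surface equation in the unit disc with boundary values $\varepsilon\sin j\vartheta$. Take $\varepsilon>0$ so small that the graph has area at most $2\pi$.

By uniqueness, the solution is odd across the lines $\vartheta\in\pi\mathbb Z/j$. By the maximum principle, it is positive in the sector $0<\vartheta<\pi/j$. Let $Z$ be the union of the flat disc and the graph over this sector, intersected with the unit ball of $\mathbb R^3$.

Then $Z$ is a $(2,0)$-set of area at most $\pi(1+1/j)$. It contains the origin and is not a manifold near it. So (3) cannot be upgraded to an Allard-type regularity theorem.
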